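\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\L{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\conv{\operatorname{conv}}
\def\vol{\operatorname{vol}}
\def\Vol{\operatorname{Vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{Almost All Integral Polytopes Have No Unimodular Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral polytope of dimension at least three need not have a unimodular triangulation. Haase, Paffenholz, Piechnik and Santos asked whether most integral polytopes have none. We prove that this is so in every fixed dimension $d\ge3$: among the equivalence classes of volume at most $V$, the fraction having such a triangulation is $\exp(-\Theta(V^{(d-1)/(d+1)}))$. More generally, we show that every local configuration occurs many times on the boundary of almost every integral polytope.
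\end{abstract}
\maketitle

\section{Introduction}

An \textit{integral polytope} in $\R^d$ is the convex hull of finitely many points of $\Z^d$. Its \textit{normalized volume} $\Vol(P)$ is $d!$ times its Euclidean volume $\vol(P)$. A triangulation of $P$ is \textit{unimodular} if all its $d$-simplices are integral and have normalized volume one. Every integral polygon has such a triangulation, while Reeve's tetrahedra \cite{Reeve} have none. We will determine which behavior is typical in dimension three and higher.

\begin{defn}
A {\bf unimodular map} is a map $x\mapsto Ax+b$ with $A\in \mathrm{GL}_d(\Z)$ and $b\in\Z^d$. Two polytopes are {\bf equivalent} if a unimodular map takes one to the other. Let $\cP_d(V)$ be the set of equivalence classes of $d$-dimensional integral polytopes $P$ with $\Vol(P)\le V$, and let $u(d,V)$ be the fraction of these classes that have a unimodular triangulation. Put
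$$\alpha=\alpha_d=\frac{d-1}{d+1}.$$
\end{defn}

Haase, Paffenholz, Piechnik and Santos \cite[Section 1]{HPPS} expect that most integral polytopes have no unimodular triangulation, and pose this as an open question. It is recalled in terms of $u(d,V)$ in \cite[Section 4]{Morales}. Our main theorem answers it.

\begin{thm}\label{main}
For every $d\ge3$ there are constants $c,C>0$ such that, for all large $V$,
$$e^{-CV^\alpha}\le u(d,V)\le e^{-cV^\alpha}.$$
The upper bound also holds for the fraction of classes that are very ample, and hence for the fraction that are normal. Nevertheless, at least $e^{cV^\alpha}$ classes in $\cP_d(V)$ have a regular unimodular triangulation.
\end{thm}

The upper bound comes from a statement about arbitrary local configurations.

\begin{defn}
A {\bf pattern} is a pair $(B,\Gamma)$, where $B\subset\R^d$ is a $d$-dimensional integral polytope and $\Gamma\subset\R^d$ is a $d$-dimensional pointed rational polyhedral cone. An {\bf occurrence} of the pattern in a polytope $P$ is a unimodular map $\varphi$ with
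$$\varphi(B)\subset P\subset\varphi(B+\Gamma).$$
\end{defn}

\begin{thm}\label{pattern}
For every $d\ge2$ and every pattern there is a constant $c>0$ such that, for all large $V$, the fraction of classes in $\cP_d(V)$ with fewer than $cV^\alpha$ occurrences of the pattern is at most $e^{-cV^\alpha}$.
\end{thm}

One consequence is that any given integral polytope of dimension less than $d$ is equivalent to a face of almost every integral $d$-polytope (Example \ref{faces}).

The study of $\cP_d(V)$ began with Arnold \cite{Arnold}, and B\'ar\'any and Vershik \cite{BV} showed that $\log|\cP_d(V)|$ has order $V^\alpha$. The same exponent appears in Andrews' bound on the number of vertices \cite{Andrews}. Unimodular triangulations exist for many special families \cite{HPPS}, and for all sufficiently large dilates of a given polytope \cite{KKMS,GLiu}. In the other direction, the closest result is that of Morales \cite{Morales}, that most $(0,1)$-polytopes are not normal. There the dimension tends to infinity. We know of no earlier proof that $u(d,V)\to0$ for any fixed $d$. Estimates of the B\'ar\'any--Vershik type cannot by themselves give this, since by Theorem \ref{main} the logarithms of the two counts have the same order.

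Two preliminary steps use notions from F.~Liu's treatment of cyclic polytopes \cite{Liu}. There one forgets the last coordinate, sorts the facets into positive and negative ones, and uses that the fibers over lattice points end at lattice points. We use polytopes with this fiber property to produce many classes. We use the positive and negative facets, with the generating function of \cite{BV}, to show that almost every class has many facets. We then modify a polytope near many of its facets and compare the numbers of polytopes before and after. This last scheme is that of Kesten's pattern theorem for self-avoiding walks \cite{Kesten}. The difficulty here is that deleting one vertex can change arbitrarily many facets. It is overcome in Lemma \ref{accident}.

\section{Statements and Proofs}

For $R\subset\R^d$ we write $\L(R)=R\cap\Z^d$. The map $\pi:\R^d\to\R^{d-1}$ forgets the last coordinate, and $D(z,r)$ is the closed ball with center $z$ and radius $r$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$ and on any subscripts. A cone is \textit{unimodular} if it is spanned by a basis of $\Z^d$.

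We will use two classical facts. By John's theorem, for any convex body there is a Euclidean norm in which the body contains a ball of radius $1$ and lies in the concentric ball of radius $d$. By Hermite's theorem, any lattice in a Euclidean space has a basis with $\prod|b_i|=O(\det)$. We call such a basis \textit{reduced}. Its dual basis satisfies $|b_i|\,|b_i^*|=O(1)$.

We begin with the obstruction. Recall that $P$ is \textit{very ample} if, for each vertex $v$, the set $\L(P)-v$ generates the monoid of lattice points in the cone spanned by $P-v$. Normal polytopes are very ample \cite{BG}. Call a facet of $P$ \textit{isolated} if no point of $\L(P)$ has lattice distance one from it. Part (a) below is well known.

\begin{lem}\label{isolated}
{\rm(a)} An integral polytope with an isolated facet has no unimodular triangulation and is not very ample.

{\rm(b)} For $d\ge3$ there is a pattern such that a polytope with $N$ occurrences has at least $N/d!$ isolated facets.
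\end{lem}

\begin{proof}
(a) Let $F$ be isolated. A unimodular simplex with a facet in $F$ would have its last vertex at distance one from $F$, so there is no unimodular triangulation. Let $v$ be a vertex of $F$. The section of the cone spanned by $P-v$ at distance one from $F-v$ contains a translate of the $(d-1)$-dimensional cone spanned by $F-v$. It therefore contains a lattice point, and this point is not a sum of elements of $\L(P)-v$.

(b) Write points as $(x,t)\in\R^{d-1}\times\R$. Let $\Delta=\conv(0,e_1,\dots,e_{d-1})$ and $v=(1,\dots,1,d+1)$, and put
$$B=\conv(\Delta\cup\{v\}),\qquad
\Gamma=\Big\{(x,t)\ \Big|\ (d+1)x_i\ge t\text{ for all }i,\ \ (d+1)\sum_i x_i\le dt\Big\}.$$
The cone $\Gamma$ is $d$-dimensional, and $t>0$ on $\Gamma\setminus\{0\}$. Since $v\in\Gamma$, we have $B+\Gamma=\Delta+\Gamma$. A point of this set with $t=1$ has all $x_i>0$ and $\sum x_i<2$. As $d-1\ge2$, it is not a lattice point. So $\varphi(\Delta)$ is an isolated facet for every occurrence $\varphi$.

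If two occurrences $\varphi,\varphi'$ agree on $\Delta$, then $\varphi^{-1}\varphi'(x,t)=(x+ty,t)$ for some $y\in\Z^{d-1}$. The point $\varphi^{-1}\varphi'(v)$ lies in the section of $\Delta+\Gamma$ at $t=d+1$, which is $v+2\Delta$. Hence $(d+1)y\in2\Delta$ and $y=0$. So each facet comes from at most $d!$ occurrences.
\end{proof}

Call a set $\cF\subset\cP_d(V)$ \textit{hereditary} if, whenever it contains the class of $P$, it contains the class of every $d$-dimensional integral polytope $Q\subset P$. Both theorems reduce to the following three propositions.

\begin{prop}\label{many}
For $d\ge2$ there is $c_0>0$ such that, for all large $V$, at least $e^{c_0V^\alpha}$ classes in $\cP_d(V)$ have a regular unimodular triangulation.
\end{prop}

\begin{prop}\label{few}
{\rm(a)} For $d\ge1$, an integral $d$-polytope $P$ has $O(\Vol(P)^\alpha)$ facets.

{\rm(b)} For $d\ge2$, we have $\log|\cP_d(V)|=O(V^\alpha)$.

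{\rm(c)} For $d\ge2$ and $\delta>0$ there is $\varepsilon>0$ such that, for all large $V$, at most $e^{\delta V^\alpha}$ classes in $\cP_d(V)$ have fewer than $\varepsilon V^\alpha$ facets.
\end{prop}

\begin{prop}\label{surgery}
Fix $d\ge2$, a pattern and $\varepsilon>0$. There is $c>0$ such that the following holds for all large $V$ and all hereditary $\cF\subset\cP_d(V)$. At most $e^{-cV^\alpha}|\cF|$ classes in $\cF$ have both at least $\varepsilon V^\alpha$ facets and fewer than $cV^\alpha$ occurrences of the pattern.
\end{prop}

\begin{proof}[Proof of Theorems \ref{pattern} and \ref{main}]
Let $\cF$ be hereditary with $|\cF|\ge e^{c_0V^\alpha}$. By Proposition \ref{many}, we may take $\cF=\cP_d(V)$. Apply Proposition \ref{few}(c) with $\delta=c_0/2$, and then Proposition \ref{surgery}. The fraction of classes in $\cF$ with fewer than $cV^\alpha$ occurrences is at most $e^{-c_0V^\alpha/2}+e^{-cV^\alpha}$. Decreasing $c$ gives Theorem \ref{pattern}.

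The upper bounds in Theorem \ref{main} now follow from Lemma \ref{isolated}. The remaining assertions follow from Propositions \ref{many} and \ref{few}(b).
\end{proof}

We prove the propositions in order. For the first we use a paraboloid in place of the moment curve of \cite{Liu}, as Arnold \cite{Arnold} used a parabola. The triangulation is the chimney construction of \cite{HPPS}.

\begin{proof}[Proof of Proposition \ref{many}]
The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut the cube $[0,m]^{d-1}$ into unimodular simplices. Let $s$ be the piecewise linear function on $\R$ that interpolates $t^2$ at the integers, and put
$$q(x)=\sum_i s(x_i)+\sum_{i<j}s(x_i-x_j).$$
This function is convex and is affine on each simplex. Its gradient jumps by a vector of length at least $2$ across each interior wall.

Let $\chi$ be any $0/1$-valued function on the lattice points of the cube, extended affinely over each simplex. Each simplex has an edge $[y,y+e_i]$ for every $i$, so all partial derivatives of $\chi$ lie in $\{-1,0,1\}$. Its gradient therefore jumps by less than $2d$, and $dq+\chi$ is convex. Thus
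$$P_\chi=\{(x,t)\ |\ x\in[0,m]^{d-1},\ dq(x)+\chi(x)\le t\le d^3m^2\}$$
is an integral $d$-polytope of volume $O(m^{d+1})$, whose fibers over lattice points end at lattice points.

The function $q\circ\pi$ gives a regular subdivision of $P_\chi$ into prisms over the simplices. Refine it to a regular triangulation using all lattice points. A $d$-simplex of this triangulation has its vertices on the $d$ vertical edges of a prism. One edge carries two of them, which must be consecutive lattice points. So the simplex is unimodular.

The $2^{(m+1)^{d-1}}$ polytopes $P_\chi$ are distinct, and they lie in a box with $O(m^{d+1})$ lattice points. A unimodular map is determined by the images of $d+1$ affinely independent lattice points, so each class contains only $m^{O(1)}$ of them. Taking $m$ to be a small constant times $V^{1/(d+1)}$ finishes the proof.
\end{proof}

Parts (a) and (b) of Proposition \ref{few} are known \cite{BL98,BV}. We include them because they come out of the proof of (c).

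\begin{defn}
For a facet $F$ of an integral $d$-polytope $P$, let $n(F)$ be its outer normal vector of length $(d-1)!\vol_{d-1}(F)$. This is an integer vector, and $|n_i(F)|$ is the normalized volume of the projection of $F$ along $e_i$. Following \cite{Liu}, call $F$ {\it positive} if $n_d(F)>0$ and {\it negative} if $n_d(F)<0$. Let $N(P)$ be the set of vectors $n(F)$ of the positive and negative facets.
\end{defn}

\begin{lem}\label{envelope}
The polytope $P$ is determined by $\pi(P)$, by $N(P)$, and by the minimum and maximum of the last coordinate on $P$.
\end{lem}

\begin{proof}
The negative facets form the graph of a convex function on $\pi(P)$. The set $N(P)$ determines its gradients $s_j$ and the volumes $m_j$ of its domains of linearity. Suppose that $f=\max_j(\langle s_j,x\rangle+a_j)$ and $g=\max_j(\langle s_j,x\rangle+b_j)$ both have these data. On the $j$th domain of $g$ we have $f\ge g+a_j-b_j$, so
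$$\int f\ \ge\ \int g+\sum_jm_j(a_j-b_j).$$
Exchanging $f$ and $g$ gives the opposite inequality. Hence $f-g=a_j-b_j$ on the $j$th domain of $g$. Being continuous, $f-g$ is constant, and the minimum of the last coordinate fixes the constant. The same argument applies to the positive facets.
\end{proof}

\begin{lem}\label{box}
Let $\gamma_1\le\dots\le\gamma_d$ be positive integers with $\prod\gamma_i\le G$, where $G\ge2$. Consider the integral $d$-polytopes in the box $\prod[0,\gamma_i]$.

{\rm(a)} Each of them has $O(G^\alpha)$ facets.

{\rm(b)} Their number is $\exp(O(G^\alpha+\log G))$.

{\rm(c)} If $d\ge2$ and $\delta>0$, there is $\varepsilon=\varepsilon(d,\delta)>0$ such that, for large $G$, at most $\exp(\delta G^\alpha)$ of them have at most $\varepsilon G^\alpha$ facets.
\end{lem}

\begin{proof}
We use induction on $d$. The case $d=1$ is clear, so let $d\ge2$. Put $\gamma=\prod\gamma_i$ and $\|n\|=\sum_i\gamma_i|n_i|/\gamma$. The projections of the facets along $e_i$ cover the projection of $P$ twice. Hence $\sum_F|n_i(F)|\le2(d-1)!\,\gamma/\gamma_i$, and
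\begin{equation}\label{budget}
\sum_{n\in N(P)}\|n\|\le 2\,d!.
\end{equation}
Let $0<\eta\le1$, $\beta=\eta G^\alpha$ and $\theta_i=\beta\gamma_i/\gamma$. Since $\theta_i\le\theta_d$,
$$Z:=\sum_{n\in\Z^d,\ n_d\ne0}e^{-\beta\|n\|}
=\frac{2}{e^{\theta_d}-1}\prod_{i<d}\Big(1+\frac{2}{e^{\theta_i}-1}\Big)
\le\frac{2\theta_d(\theta_d+2)^{d-1}}{e^{\theta_d}-1}\cdot\frac1{\theta_1\cdots\theta_d}.$$
The first factor on the right is bounded. The second is $\gamma^{d-1}/\beta^d\le\eta^{-d}G^\alpha$. So $Z=O(\eta^{-d}G^\alpha)$.

Taking $\eta=1$ and using $1\le x+e^{-x}$, we get $|N(P)|\le2\,d!\,\beta+Z=O(G^\alpha)$. The other facets of $P$ project to distinct facets of $\pi(P)$. Since $\alpha_{d-1}<\alpha_d$, part (a) follows by induction.

For $0<z\le1$, the number of sets $N$ that satisfy (\ref{budget}) and have at most $M$ elements is at most
$$e^{2d!\beta}z^{-M}\prod_{n_d\ne0}\big(1+ze^{-\beta\|n\|}\big)\le\exp\big(2\,d!\,\beta+M\log(1/z)+zZ\big).$$
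With $z=\eta^{d+1}$, this is at most
\begin{equation}\label{sets}
\exp\big(O(\eta G^\alpha)+(d+1)M\log(1/\eta)\big).
\end{equation}
By induction, the other data in Lemma \ref{envelope} can be chosen in $\exp(o(G^\alpha))$ ways. Taking $\eta=1$ in (\ref{sets}) gives (b). For (c), take $M=\varepsilon G^\alpha$, and choose first $\eta$ and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Given $P$, choose a Euclidean norm for it by John's theorem, and a reduced basis of the dual lattice. The widths $\gamma_i$ of $P$ with respect to these linear forms are positive integers with $\prod\gamma_i=O(\Vol(P))$. So $P$ is equivalent to a polytope in a box as in Lemma \ref{box}, with $G=O(\Vol(P))$. For $\Vol(P)\le V$ there are only $V^{O(1)}$ such boxes. All three parts now follow from Lemma \ref{box}.
\end{proof}

It remains to prove Proposition \ref{surgery}. From now on $d\ge2$. We first find many places where a polytope can be modified.

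\begin{defn}
A {\it cap} of a convex body $P$ is a set $C=\{x\in P\ |\ h(x)\le1\}$, where $h$ is a nonconstant affine function whose minimum on $P$ is $0$. For $\lambda\ge1$ put $C^\lambda=\{x\in P\ |\ h(x)\le\lambda\}$. The {\it lattice width} of $C$ is the least value of $\max_C\ell-\min_C\ell$ over the nonzero integral linear forms $\ell$.
\end{defn}

Shrinking $C^\lambda$ towards a point where $h=0$ shows that $\vol(C^\lambda)\le\lambda^d\vol(C)$.

We need one result from convex geometry. Let $P$ be a convex body of volume $v$, and let $0<\kappa\le\varepsilon_0v$, where $\varepsilon_0>0$ depends only on $d$. Let $W$ be the union of the caps of volume at most $\kappa$, so that $\partial P\subset W$. The economic cap covering theorem of B\'ar\'any and Larman \cite{BL88} says that $W$ is covered by caps of volume $O(\kappa)$ which contain pairwise disjoint subsets of $W$ of volume $\Omega(\kappa)$. Moreover, $\vol(W)=O(v(\kappa/v)^{2/(d+1)})$. See \cite{Barany} for both statements. Together they give:
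\begin{equation}\label{cover}
\partial P\text{ is covered by }O((v/\kappa)^\alpha)\text{ caps of volume }O(\kappa).
\end{equation}

\begin{lem}\label{wide}
For every $\varepsilon>0$ and every positive integer $w$ there is $K\ge1$ with the following property. Let $V$ be large, and let $P$ be an integral $d$-polytope with $\Vol(P)\le V$ and at least $\varepsilon V^\alpha$ facets. Then at least $\varepsilon V^\alpha/2$ facets of $P$ lie in caps of volume at most $K$ and lattice width at least $w$.
\end{lem}

\begin{proof}
Let $\kappa\ge1$ be a constant, to be chosen later. By Proposition \ref{few}(a), $\vol(P)\ge\kappa/\varepsilon_0$ when $V$ is large, so (\ref{cover}) applies. A nonnegative affine function on a facet is everywhere at most $d$ times its value at the centroid. Hence a facet whose centroid lies in $C$ is contained in $C^d$. We obtain $O((V/\kappa)^\alpha)$ caps, of volume at most $K=O(\kappa)$, such that every facet lies in one of them.

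Suppose that one of these caps has lattice width less than $w$, and let $R$ be the convex hull of its lattice points. If $\dim R<d$, the cap contains at most one facet of $P$. Otherwise, each facet of $P$ in the cap is a facet of $R$. Choose lattice coordinates so that $0\le x_d\le w$ on $R$. Apart from at most two horizontal ones, each facet of $R$ meets some hyperplane $x_d=j+\frac12$ in a facet of the corresponding section of $R$.

There are at most $w$ such sections. Each has $(d-1)$-volume $O(\kappa)$, since $R$ contains a pyramid over it of height at least $\frac12$. Each becomes integral when dilated by $2\,w!$. By Proposition \ref{few}(a) in dimension $d-1$, the polytope $R$ has $O_w(\kappa^{\alpha_{d-1}})$ facets.

So the caps of lattice width less than $w$ contain $O_w(V^\alpha\kappa^{\alpha_{d-1}-\alpha_d})$ facets in total. For large $\kappa$ this is at most $\varepsilon V^\alpha/2$.
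\end{proof}

Next we show that any pattern fits into a cap of large lattice width, in such a way that the rest of the polytope lies inside its cone.

\begin{lem}\label{cone}
Let $L$ be a lattice in a $d$-dimensional Euclidean space, with a basis of vectors of length at most $\lambda$. For every unit vector $n$, the lattice $L$ has a basis $g_1,\dots,g_d$ with $|g_i|=O(\lambda)$ whose cone contains
$$\Sigma=\{v\ |\ \langle v,n\rangle\ge|v|/(2d)\}.$$
\end{lem}

\begin{proof}
Every point is within $d\lambda$ of $L$. Take an orthonormal basis $f_1,\dots,f_{d-1}$ of $n^\perp$, and lattice points $a_i$ within $d\lambda$ of $M\lambda f_i$. If $M=M(d)$ is large, the $a_i$ span a hyperplane $H$ with a unit normal $n'$ such that $|n'-n|\le1/(4d)$. Then $\langle v,n'\rangle\ge|v|/(4d)$ on $\Sigma$.

Let $g_1,\dots,g_{d-1}$ be a reduced basis of $L\cap H$, with dual basis $g_i^*\in H$. For each $i$, some $\langle a_j,g_i^*\rangle$ is a nonzero integer. So $|g_i^*|=\Omega(1/\lambda)$, and $|g_i|=O(\lambda)$.

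Let $\delta$ be the distance between consecutive lattice hyperplanes parallel to $H$. Some vector of the given basis is not in $H$, so $\delta\le\lambda$. Choose a lattice point
$$g_d=\delta n'-\sum_{i<d}s_ig_i\qquad\text{with}\qquad 4d\delta|g_i^*|\le s_i\le4d\delta|g_i^*|+1.$$
This completes a basis of $L$, and $|g_d|=O(\lambda)$ because $|g_i|\,|g_i^*|=O(1)$. Write $v\in\Sigma$ as $x+\tau\delta n'$ with $x\in H$. Then $\tau\ge0$ and $|x|\le4d\tau\delta$. Therefore
$$v=\tau g_d+\sum_{i<d}\big(\langle x,g_i^*\rangle+\tau s_i\big)g_i$$
has nonnegative coefficients.
\end{proof}

\begin{lem}\label{implant}
Let $(B,\Gamma)$ be a pattern with $0\in B$ and $\Gamma$ unimodular. There is a positive integer $w$ such that, for every cap $C$ of lattice width at least $w$ of a convex body $P$, some unimodular map $\varphi$ satisfies
$$P\setminus C\subset\varphi(B+\Gamma)\qquad\text{and}\qquad\varphi(B)+\tfrac1{8d}(C-C)\subset C.$$
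\end{lem}

\begin{proof}
Use the Euclidean norm given by John's theorem for $C$. Every nonzero integral linear form has norm at least $w/(2d)$. So a reduced basis of $\Z^d$ consists of vectors of length $O(1/w)$.

Let $h$ define $C$. Since $0\le h\le1$ on a ball of radius $1$, we have $|\nabla h|\le\frac12$. Shrinking $C$ by the factor $\frac12$ towards a point where $h=0$, we find a ball $D(z,\frac12)\subset C$ on which $h\le\frac12$.

Take $g_1,\dots,g_d$ from Lemma \ref{cone} with $n=\nabla h/|\nabla h|$, and take a lattice point $y$ within $O(1/w)$ of $z$. Let $\varphi$ send $0$ to $y$, and let its linear part send the generators of $\Gamma$ to the $g_i$. If $w$ is large in terms of the pattern, then $\varphi(B)\subset D(z,\frac14)$. Since $C-C\subset D(0,2d)$, the second inclusion follows.

If $x\in P\setminus C$, the segment $[y,x]$ contains a point $x'\in C$ with $h(x')=1$. Then $|x'-y|\le2d$. Also $h(x')-h(y)\ge\frac12$, so $\langle x'-y,n\rangle\ge1$. Hence $x-y\in\Sigma$, and $x\in\varphi(\Gamma)\subset\varphi(B+\Gamma)$.
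\end{proof}

We will regard two sets as close to each other when their joint convex hull has bounded volume. The next lemma gives the two properties of this notion that we need.

\begin{lem}\label{close}
{\rm(a)} Let $C$ be a cap of $P$, let $x\in C$, and let $E=-E$ be a convex set with $x+E\subset P$. Then for $\rho\ge1$,
$$\vol\conv\big(C\cup(x+\rho E)\big)\le(2\rho)^d\vol(C).$$

{\rm(b)} For every $a\ge1$ there is an integer $A$ such that, for every integral $d$-polytope $X$, the set
$$\cN_a(X)=\{y\in\Z^d\ |\ \vol\conv(X\cup\{y\})\le a\}$$
has at most $A$ elements.
\end{lem}

\begin{proof}
(a) For $v\in E$ we have $h(x+v)=2h(x)-h(x-v)\le2$. So the cap $C^2$ contains $C$ and $x+E$. The convex set $x+\rho(C^2-x)$ then contains $C$ and $x+\rho E$.

(b) Fix an integral $d$-simplex $\Delta\subset X$. By Cramer's rule, the barycentric coordinates of $y\in\cN_a(X)$, multiplied by $\Vol(\Delta)$, are integers of absolute value at most $d!\,a$.
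\end{proof}

Inserting a pattern into a cap may create further occurrences of it elsewhere, and we must bound their number. To do so we insert a larger pattern with a narrower cone. Any occurrence of the larger pattern will then be inherited from the original polytope, or be close to a cap that was modified.

\begin{lem}\label{accident}
Let $(B,\Gamma)$ be a pattern with $0\in B$. There are a pattern $(B^+,\Gamma^+)$, with $B\subset B^+$ and $\Gamma^+$ unimodular, and a constant $R\ge1$ with the following property.

Let $Q\subset P$ be integral polytopes. Suppose that $\varphi$ is an occurrence of $(B^+,\Gamma^+)$ in $Q$, but not an occurrence of $(B,\Gamma)$ in $P$. Then there is a lattice point $p\in P\setminus Q$ such that, for every $K\ge1$ and every cap $C\ni p$ of $P$ with $\vol(C)\le K$,
$$\vol\conv\big((C\cap Q)\cup\varphi(B^+)\big)\le(4R)^dK.$$
\end{lem}

\begin{proof}
The interior of a $d$-dimensional cone contains a basis of $\Z^d$: extend a primitive interior vector to a basis, and add large multiples of it to the other basis vectors. So we can choose unimodular cones $\Gamma_1$ and $\Gamma^+$ with
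$$\Gamma_1\setminus\{0\}\subset\operatorname{int}\Gamma,\qquad\Gamma^+\setminus\{0\}\subset\operatorname{int}\Gamma_1.$$
We use the standard Euclidean norm. Fix $\eta>0$ such that every unit vector outside $\Gamma$ has distance at least $\eta$ from $\Gamma_1$, and $D(u,2\eta)\subset\Gamma_1$ for every unit vector $u\in\Gamma^+$. Fix a ball $D_0=D(z_0,2\sqrt d)\subset\Gamma_1$. Choose $s$ with
$$\eta s>|z_0|+\sqrt d+\max_{b\in B}|b|,$$
and put $r=2s+|z_0|+\sqrt d$ and $l=(r+1)/\eta$.

Let $\Delta_1$ be the convex hull of $0$ and the generators of $\Gamma_1$. Put $B^+=B+T\Delta_1$, where the integer $T$ is so large that $B^+$ contains $D_0$ and $\Gamma_1\cap D(0,r+l+1)$. Note that $B^++\Gamma^+\subset B+\Gamma_1\subset B+\Gamma$.

Finally, choose $R\ge r+l$ with $B^+\subset D(0,R)$, and so large that the following holds. If $x\in B^++\Gamma^+$, $|x|>R$ and $|p|\le r$, then $(x-p)/|x-p|$ is within $\eta$ of a unit vector of $\Gamma^+$.

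Now let $P$, $Q$ and $\varphi$ be given. We may assume that $\varphi$ is the identity. Then $B^+\subset Q\subset B+\Gamma_1$, and $P$ has a vertex $y\notin B+\Gamma$.

We first find a lattice point $p\in P\setminus Q$ with $|p|\le r$. If $|y|\le2s$, take $p=y$. Otherwise put $\tau=s/|y|<\frac12$. The ball $(1-\tau)D_0+\tau y$ lies in $P$ and has radius at least $\sqrt d$. So $P$ contains a lattice point $p$ with $|p-\tau y|\le|z_0|+\sqrt d$, and then $|p|\le r$. Since $y\notin\Gamma$, the point $\tau y$ has distance at least $\eta s$ from $\Gamma_1$. By the choice of $s$ we get $p\notin B+\Gamma_1$, so $p\notin Q$.

Let $C\ni p$ be a cap of $P$ with $\vol(C)\le K$. If $C\cap Q\subset D(0,R)$, the volume in question is at most $(2R)^d$. Otherwise take $x\in C\cap Q$ with $|x|>R$, and put
$$u=\frac{x-p}{|x-p|},\qquad z=p+lu.$$
Since $|x-p|\ge l$, we have $z\in[p,x]\subset C$. By the choice of $R$ we have $D(u,\eta)\subset\Gamma_1$, so
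$$D(z,1)\subset D(lu,r+1)=l\,D(u,\eta)\subset\Gamma_1.$$
Hence $D(z,1)\subset B^+\subset P$. Also $B^+\subset D(z,2R)$. Lemma \ref{close}(a), with $E=D(0,1)$ and $\rho=2R$, gives $\vol\conv(C\cup B^+)\le(4R)^dK$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surgery}]
After an integral translation we may assume that $0\in B$. We choose the constants in the following order. Take $(B^+,\Gamma^+)$ and $R$ from Lemma \ref{accident}. Take $w$ from Lemma \ref{implant}, applied to $(B^+,\Gamma^+)$, and then $K$ from Lemma \ref{wide}. Put $a=\max(4R,16d)^dK$, and take $A$ from Lemma \ref{close}(b). Finally, put
$$M=2^{1+A^{d+1}}\,4^A\,3^{d^2},\qquad n=\Big\lfloor\frac{\varepsilon V^\alpha}{2^{A+1}}\Big\rfloor,\qquad k=\Big\lfloor\frac{n}{eM}\Big\rfloor.$$
Assume that $V$ is large, so that $k\ge1$. Fix a representative of each class in $\cF$. Let $\cG$ be the set of representatives that have at least $\varepsilon V^\alpha$ facets and at most $k$ occurrences of $(B,\Gamma)$. Since $k$ has order $V^\alpha$, it is enough to show that $|\cG|\le e^{-k}|\cF|$.

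\smallskip
\textit{Choosing the facets.} Let $P\in\cG$. By Lemma \ref{wide}, at least $\varepsilon V^\alpha/2$ of its facets $F$ lie in a cap $C_F$ of volume at most $K$ and lattice width at least $w$. For each of them, take $\varphi_F$ from Lemma \ref{implant} and put $X_F=\varphi_F(B^+)\subset C_F$.

Say that two such facets $F\ne F'$ \textit{conflict} if $X_F$ meets $C_{F'}$ or $X_{F'}$ meets $C_F$. If $x\in X_F\cap C_{F'}$, apply Lemma \ref{close}(a) to the cap $C_{F'}$, with $E=\frac1{8d}(C_F-C_F)$ and $\rho=8d$. This gives $\vol\conv(C_F\cup C_{F'})\le a$, and the other case is symmetric. So every facet that conflicts with $F$ has all its vertices in $\cN_a(X_F)$. There are fewer than $2^A$ such facets. We can therefore choose a set $I(P)$ of $n$ facets, no two of which conflict.

\smallskip
\textit{Modifying the polytope.} For each $k$-element subset $S\subset I(P)$, define
$$Q=Q(P,S)=\conv\Big(\Big(\L(P)\setminus\bigcup_{F\in S}C_F\Big)\cup\bigcup_{F\in S}X_F\Big).$$
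This is a $d$-dimensional integral polytope in $P$, so its class belongs to $\cF$. Let $F\in S$. Since there are no conflicts, every point used to define $Q$ lies in $X_F$ or in $P\setminus C_F$. By Lemma \ref{implant}, $\varphi_F$ is an occurrence of $(B^+,\Gamma^+)$ in $Q$. These $k$ occurrences are distinct, because the sets $X_F$ are disjoint.

We claim that
\begin{equation}\label{occ}
Q\text{ has at most }(1+A^{d+1})k\text{ occurrences of }(B^+,\Gamma^+).
\end{equation}
At most $k$ of them are occurrences of $(B,\Gamma)$ in $P$. Let $\varphi$ be any other, and let $p$ be the point given by Lemma \ref{accident}. As $p$ is a lattice point of $P\setminus Q$, it lies in $C_F$ for some $F\in S$. Since $X_F\subset C_F\cap Q$, the lemma shows that $\varphi$ maps all vertices of $B^+$ into $\cN_a(X_F)$. For each $F$ there are at most $A^{d+1}$ such maps. This proves (\ref{occ}).

\smallskip
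\textit{Recovering the polytope.} Fix a representative $Q_0$, and consider the pairs $(P,S)$ for which $Q(P,S)$ is equivalent to $Q_0$. For each pair choose a unimodular map $\psi$ with $\psi(Q(P,S))=Q_0$, and record the following:
\begin{itemize}
\item[(i)] the set of the $k$ occurrences $\psi\varphi_F$ in $Q_0$, for $F\in S$;
\item[(ii)] for each of these occurrences, the sets $\L(\psi(C_F))$ and $\L(\psi(F))$.
\end{itemize}
By (\ref{occ}) there are at most $2^{(1+A^{d+1})k}$ possibilities for (i). Since $\vol(C_F)\le a$, both sets in (ii) are subsets of $\cN_a(\psi\varphi_F(B^+))$. So, given (i), there are at most $4^{Ak}$ possibilities for (ii).

The record determines the facets $\psi(F)$ for $F\in S$, and the polytope
$$\psi(P)=\conv\Big(Q_0\cup\bigcup_{F\in S}\L(\psi(C_F))\Big).$$
It therefore determines the representative $P$, and it determines $S$ up to a unimodular automorphism of $P$. The automorphism group embeds in $\mathrm{GL}_d(\Z)$ as a finite subgroup. By Minkowski's lemma it then embeds in $\mathrm{GL}_d(\Z/3\Z)$, so its order is at most $3^{d^2}$.

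Thus at most $M^k$ pairs $(P,S)$ give the class of $Q_0$. Summing over $Q_0$, we obtain
$$|\cG|\,(eM)^k\le|\cG|\Big(\frac nk\Big)^k\le|\cG|\binom nk\le M^k|\cF|.$$
Hence $|\cG|\le e^{-k}|\cF|$.
\end{proof}

All three propositions are now established, and with them Theorems \ref{pattern} and \ref{main}.

\section{Examples and Question}

We illustrate the obstruction in dimension three, and then give two more applications. Here ``almost every'' means that the exceptions form a fraction at most $e^{-cV^\alpha}$, for some $c>0$ and all large $V$.

\begin{ex}
For $d=3$, the polytope $B$ of Lemma \ref{isolated} is the Reeve tetrahedron with vertices $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ and $(1,1,4)$. The cone $\Gamma$ is spanned by $(1,1,4)$, $(2,1,4)$ and $(1,2,4)$. The section of $B+\Gamma$ at height one is the triangle
$$x_1\ge\tfrac14,\qquad x_2\ge\tfrac14,\qquad x_1+x_2\le\tfrac74,$$
which contains no lattice point. If $B\subset P\subset B+\Gamma$, then
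$$(1,1,1)=\tfrac34(1,0,0)+\tfrac34(0,1,0)+\tfrac14(1,1,4)$$
lies in the cone spanned by $P$, but it is not a sum of lattice points of $P$. For $d=2$ the corresponding section is the segment $[\frac13,\frac53]$, which does contain a lattice point. This agrees with the fact that $u(2,V)=1$.
\end{ex}

\begin{ex}\label{faces}
Let $F\subset\R^{d-1}\times\{0\}$ be any integral polytope. Let $B$ be the convex hull of $F$ and an integral $d$-simplex in $\{x_d\ge1\}$, and choose $\Gamma$ with $x_d>0$ on $\Gamma\setminus\{0\}$. For each occurrence $\varphi$ in $P$, the polytope $\varphi(F)$ is a face of $P$. So almost every integral $d$-polytope has a face equivalent to $F$.

Next let $\Gamma$ be any $d$-dimensional pointed rational cone, and let $B$ be the convex hull of $0$ and integral generators of $\Gamma$. Then $B+\Gamma=\Gamma$. So almost every integral $d$-polytope has a vertex whose cone is equivalent to $\Gamma$.

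In particular, for $d\ge3$ almost every integral $d$-polytope is neither simple nor simplicial. Taking $\Gamma$ unimodular shows that the lattice points of almost every $P$ affinely generate $\Z^d$. So Theorem \ref{main} remains true if normality is defined with respect to the lattice that these points generate.
\end{ex}

\begin{ex}
We can also count all integral $d$-polytopes in the cube $[0,m]^d$, without identifying equivalent ones. Their classes form a hereditary subset of $\cP_d(V)$ with $V=d!\,m^d$. Each class has at most $(m+1)^{d(d+1)}$ members in the cube.

The convex hull of the lattice points in a ball of radius $\lfloor m/2\rfloor$ about a lattice point has $\Omega(V^\alpha)$ vertices \cite{BL98}. Deleting any subset of these vertices from the lattice points of the ball, and taking the convex hull, gives distinct $d$-polytopes when $m$ is large. So our hereditary set has $\exp(\Omega(V^\alpha))$ elements, and the proof of Theorem \ref{pattern} applies to it. The polynomial factor is absorbed by decreasing $c$. Hence, for $d\ge3$, the fraction of integral $d$-polytopes in $[0,m]^d$ that have a unimodular triangulation is at most $\exp(-c\,m^{d(d-1)/(d+1)})$ for large $m$.
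\end{ex}

Our obstruction already rules out normality, and the normal polytopes do not form a hereditary family. The method therefore leaves the following open.

\begin{ques}
Fix $d\ge3$. Among the \textit{normal} classes in $\cP_d(V)$, does the fraction with a unimodular triangulation tend to zero?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Andrews} G.~E. Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc. \textbf{106} (1963), 270--279.

\bibitem{Arnold} V.~I. Arnold, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. \textbf{14} (1980), 79--81.

\bibitem{Barany} I.~B\'ar\'any, \emph{Random polytopes, convex bodies, and approximation}, in: Stochastic Geometry, Lecture Notes in Math. 1892, Springer, 2007, 77--118.

\bibitem{BL88} I.~B\'ar\'any and D.~G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

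\bibitem{BL98} I.~B\'ar\'any and D.~G. Larman, \emph{The convex hull of the integer points in a large ball}, Math. Ann. \textbf{312} (1998), 167--181.

\bibitem{BV} I.~B\'ar\'any and A.~M. Vershik, \emph{On the number of convex lattice polytopes}, Geom. Funct. Anal. \textbf{2} (1992), 381--393.

\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Polytopes, Rings, and $K$-Theory}, Springer, 2009.

\bibitem{HPPS} C.~Haase, A.~Paffenholz, L.~C. Piechnik and F.~Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Kesten} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem{Liu} F.~Liu, \emph{Ehrhart polynomials of cyclic polytopes}, J. Combin. Theory Ser. A \textbf{111} (2005), 111--127; arXiv:math/0409337.

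\bibitem{GLiu} G.~Liu, \emph{Unimodular triangulations of sufficiently large dilations}, arXiv:2112.04654.

\bibitem{Morales} S.~Morales, \emph{Most $(0,1)$-polytopes are not normal}, arXiv:2609.02778.

\bibitem{Reeve} J.~E. Reeve, \emph{On the volume of lattice polyhedra}, Proc. London Math. Soc. (3) \textbf{7} (1957), 378--395.

\end{thebibliography}

\end{document}
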